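\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sron}{{\cal S}}
\newcommand{\hron}{{\cal H}}
\newcommand{\kron}{{\cal K}}
\newcommand{\bx}{{\bf x}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\title{Mode Solutions and Hadamard vacua\\ in warped spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In a warped spacetime the Klein-Gordon equation separates, and the indefinite form given by the Gordon current is known to factorize over the modes. We obtain this factorization for a positive scalar product, built from the time-averaged energy, and we prove that the corresponding vacuum is pure and Hadamard. No compactness is required, and curvature coupling does not require a second factor of constant scalar curvature. The Hadamard property is proved without separating the variables. Hence states of low energy, so far constructed for cosmological metrics, exist in every globally hyperbolic spacetime. For compact Cauchy surfaces they minimize the averaged energy among all Hadamard states. The same argument shows that the states of Brum and Fredenhagen are always Hadamard.
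\end{abstract}

\section{Introduction}

Let $(V_1,\alpha)$ and $(V_2,\gamma)$ have dimensions $p$ and $q$, and let $S>0$ be a function on $V_1$. Their warped product \cite{oneill} is $V=V_1\times V_2$ with the metric
\[ g=\alpha\oplus(-S)\gamma , \]
which we take of signature $+-\cdots-$. Following \cite{dv1}, we speak of Type I when the time direction lies in $V_1$, and of Type II otherwise. Type I includes the Friedmann-Robertson-Walker (FRW) universes, with $p=1$, and spherically symmetric metrics, with $p=q=2$.

Consider the Klein-Gordon (KG) equation
\begin{equation} P\Phi\equiv(\nabla^2+a)\Phi=0, \label{kg}\end{equation}
where $a$ is a real function, typically $m^2+\xi R$. Droz-Vincent \cite{dv1} reduced it to equations on $V_1$. For Type I, with $V_2$ compact and $V_1$ spatially compact, he proved that the Gordon form of two product solutions factorizes,
\begin{equation} (fF;hH)=(f;h)_1\,\langle F,H\rangle_2 . \label{old}\end{equation}
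His method admits curvature coupling when $V_2$ has constant scalar curvature.

The form (\ref{old}) is indefinite, whereas quantization needs a positive scalar product or, equivalently, a complex structure. Such structures were assembled mode by mode in \cite{dv2}, for compact $V_2$, with the aim of invariance under isometries. But a physical vacuum must also satisfy the Hadamard condition \cite{kw,rad}, and this cannot be checked one mode at a time.

Hadamard states exist in every globally hyperbolic spacetime. They are obtained by deforming the metric \cite{fnw}, which can be done within the warped class, or from pseudodifferential parametrices \cite{junker,gw}. They then depend on a fictitious geometry or on a choice of smoothing operators.

Two prescriptions are known which need only a smearing function. The first gives Olbermann's {\em states of low energy} \cite{olb}, which minimize the time-averaged energy of each mode in an FRW universe. Them and Brum \cite{tb} extended them to $p=1$ with an arbitrary compact $V_2$, and Bianchi I metrics are treated in \cite{bn}. The second is the smoothed version, due to Brum and Fredenhagen \cite{bf}, of the Sorkin-Johnston state \cite{aas,fv}. They proved it to be Hadamard for static metrics and for $p=1$, with compact Cauchy surfaces and a cutoff depending on time only. They expected a general result, and Fewster \cite{art} lists the extension among the open problems. All these proofs use a reduction to {\em ordinary} differential equations, which in general is lost as soon as $p\ge2$.

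\medskip
Our purpose is to remove this limitation. The main result for warped spacetimes is Theorem \ref{main}. It gives, for any $p$ and without compactness, a positive scalar product which factorizes like (\ref{old}) and defines a pure Hadamard state of low energy.

The variables are separated in Section 2. In Section 3 we construct the scalar product in an arbitrary globally hyperbolic spacetime. In Section 4 we prove the Hadamard property (Theorem \ref{had}) and the minimum property (Theorem \ref{min}). Section 5 contains the factorization. Section 6 deals with Type II and with the states of Brum and Fredenhagen (Theorem \ref{bfth}). To our knowledge these four theorems are new.

The polar decomposition used in Section 3 is classical \cite{mv,am,kay}, and the idea of averaging the energy in time is Olbermann's. The new step is Proposition \ref{key}.

Manifolds are connected and without boundary, and all coefficients are smooth.

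\subsection{Notation}

Throughout, $V$ is globally hyperbolic, of dimension at least two. We write \cite{bs}
\[ V={\mathbb R}\times\Sigma,\qquad g=\beta\,dt^2-g_t,\qquad n=\beta^{-1/2}\partial_t,\qquad dV=\beta^{1/2}dt\,d\sigma_t , \]
where the slices $\Sigma_t$ are Cauchy surfaces with volume element $d\sigma_t$. Points of $\Sigma$ are denoted by $\bx$.

For Type I we assume that $V_1={\mathbb R}\times L$ is globally hyperbolic ($L$ is a point if $p=1$) and that $V_2$ is complete. Then $V$ is globally hyperbolic \cite{bee}, and we take $\Sigma=L\times V_2$. We write $x\in V_1$, $y\in V_2$. The indices $A,B$ refer to $V_1$.

Let $\sron$ be the space of smooth complex solutions of (\ref{kg}) with compactly supported Cauchy data. It carries the topology of the data, that of $C_0^\infty(\Sigma)^2$. The Gordon form
\[ (\Phi;\Omega)=i\int_{\Sigma_t}(\Phi^*\,n\Omega-\Omega\,n\Phi^*)\,d\sigma_t \]
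is Hermitian, nondegenerate and independent of $t$. Our sign is opposite to that of \cite{dv1}. The difference $G=G_{\rm adv}-G_{\rm ret}$ of the Green operators maps $C_0^\infty(V)$ continuously onto $\sron$, and \cite{bgp}
\begin{equation} \int\Phi^*\psi\,dV=(\Phi;iG\psi),\qquad \Phi\in\sron,\quad\psi\in C_0^\infty(V). \label{green}\end{equation}

A {\em two-point function} is a distribution $W$ on $V\times V$ which solves (\ref{kg}) in both arguments and satisfies
\[ W(\psi^*,\psi)\ge0,\qquad W(\psi,\psi')-W(\psi',\psi)=i\int\psi\,G\psi'\,dV . \]
It defines a quasifree state of the field $\hat\varphi$, with cyclic vector $|0\rangle$. If $W$ is Hadamard, another two-point function is Hadamard exactly when it differs from $W$ by a smooth function \cite{rad}.

We use the criterion of \cite{svw}: $W$ is Hadamard if and only if the wave front set of the vector-valued distribution $\psi\mapsto\hat\varphi(\psi)|0\rangle$ contains only negative-frequency covectors. This distribution solves (\ref{kg}). Its wave front set is therefore null and invariant under the geodesic flow (apply the scalar theorems to its components and use uniform boundedness). So it suffices to verify the following at each point of one Cauchy surface.

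\medskip\noindent
{\bf (H)} {\sl If $\chi$ is supported close enough to the point and $\psi_{\tau k}=\chi\,e^{i(\tau t+k\cdot\bx)}$ in local coordinates, then for every $c>0$}
\[ W(\psi_{\tau k}^*,\psi_{\tau k})=O(\tau^{-\infty})\qquad\mbox{as }\tau\to+\infty,\quad |k|\le c\tau . \]

\section{Mode Solutions, Product Solutions}

The facts collected in this section are elementary. We suppose $V$ of Type I.

\subsection{Separable couplings}

The wave operator splits as \cite{dv1}
\[ \nabla^2=\Box_S-S^{-1}\Delta_2,\qquad \Box_Sf=S^{-q/2}\,{\rm div}_\alpha(S^{q/2}\,{\rm grad}_\alpha f), \]
where $\Delta_2$ is the Laplacian of $V_2$. Call the coupling {\em separable} if
\begin{equation} a=a_1(x)+S^{-1}a_2(y). \label{sep}\end{equation}
In that case
\begin{equation} P=\Box_S+a_1+S^{-1}Y,\qquad Y=-\Delta_2+a_2 . \label{split}\end{equation}
If $YF=\lambda F$ and $F\ne0$, the product $f(x)F(y)$ solves (\ref{kg}) exactly when
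\begin{equation} (\Box_S+a_1+\lambda S^{-1})f=0 . \label{red}\end{equation}

Taking the trace in \cite[Corollary 7.43]{oneill}, one finds that $R$ is the sum of a function of $x$ and of $S^{-1}R_2(y)$. Here $R_2$ is the scalar curvature of $V_2$, up to the sign convention for $R$. Thus {\em curvature coupling is always separable}, with $a_2=\xi R_2$. The restriction to constant $R_2$ in \cite{dv1} disappears when the modes are defined by $Y$ instead of $\Delta_2$. No wider class of couplings is possible:

\begin{prop}
If $P$ maps $C^\infty(V_1)F$ into itself for one nonzero $F\in C^\infty(V_2)$, then $a$ is separable.
\end{prop}

\noindent Proof. Since $PF$ is a function of $x$ times $F$, we have
\[ (-\Delta_2+S(x)a(x,\cdot))F=c(x)F \]
for some function $c$. By unique continuation for elliptic equations \cite{aron}, $F\neq0$ on a dense set. Subtracting the same equation at a fixed point $x_0$, we get $S(x)a(x,y)=S(x_0)a(x_0,y)+c(x)-c(x_0)$. \qed

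For Type I we assume from now on that (\ref{sep}) holds with $a_2$ bounded from below. This is automatic for curvature coupling with compact $V_2$. Moving a multiple of $S^{-1}$ into $a_1$, we arrange that $a_2\ge0$.

\subsection{Reduction of the Gordon form}

Let $\sron_\lambda$ be the space of smooth solutions of (\ref{red}) with compactly supported data. As in \cite{dv1}, the substitution $\widehat f=S^{q/4}f$ turns (\ref{red}) into a KG equation on $(V_1,\alpha)$, with the potential
\[ a_1+\lambda S^{-1}-S^{-q/4}\nabla_1^2S^{q/4}. \]
Its Gordon form is
\[ (f;h)_1=i\int_L S^{q/2}(f^*\,nh-h\,nf^*)\,d\sigma_L . \]

Because $V_2$ is complete, $Y$ is essentially self-adjoint on $C_0^\infty(V_2)$ \cite{chernoff}. The spectral theorem gives a $\sigma$-finite measure space $(Z,dz)$ and a unitary map $F\mapsto\widetilde F$ from $L^2(V_2)$ onto $L^2(Z)$ which turns $Y$ into multiplication by a function $\lambda(z)\ge0$. For compact $V_2$ this is the expansion in eigenfunctions.

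Define the {\em modes} of $\Phi\in\sron$ by $f_z(x)=\widetilde{\Phi(x,\cdot)}(z)$. The map $x\mapsto\Phi(x,\cdot)$ is smooth with values in the domain of $Y$. By Fubini's theorem, for almost all $z$ the function $f_z$ belongs to every local Sobolev space, and so it is smooth. Its support lies in the projection of that of $\Phi$, and it solves (\ref{red}) by (\ref{split}). Parseval's identity then gives

\begin{prop}
If $\Phi,\Omega\in\sron$ have the modes $f_z,h_z$, then $f_z,h_z\in\sron_{\lambda(z)}$ for almost all $z$, and
\begin{equation} (\Phi;\Omega)=\int_Z(f_z;h_z)_1\,dz . \label{gordec}\end{equation}
\end{prop}

\section{Sesquilinear Forms}

In Sections 3 and 4 the spacetime need not be warped.

\subsection{The averaged energy}

Choose a constant $m_0>0$, a function $e_0\ge m_0^2$, and a function $w\ge0$ in $C_0^\infty({\mathbb R})$ with $w(0)>0$. Let $\rho$ be a function on $V$ which vanishes for $|t|\ge t_1$ and satisfies $\rho\ge w(t)\beta^{-1/2}$. With the positive definite tensor $e^{\mu\nu}=2n^\mu n^\nu-g^{\mu\nu}$, we set
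\begin{equation} E(\Phi,\Omega)=\int\rho\,\bigl(e^{\mu\nu}\partial_\mu\Phi^*\partial_\nu\Omega+e_0\Phi^*\Omega\bigr)\,dV,\qquad\|\Phi\|^2=E(\Phi,\Phi). \label{energy}\end{equation}
For minimal coupling, with $e_0=m^2>0$ and $\Phi$ real, $\frac12\|\Phi\|^2$ is the energy density $T_{\mu\nu}n^\mu n^\nu$ smeared with $\rho$. The simplest choice, $\rho=w\beta^{-1/2}$, gives the time average of the energy of the slices.

On each slice, the Cauchy-Schwarz inequality yields
\[ m_0^2\,|(\Phi;\Omega)|^2\le\int_{\Sigma_t}(|n\Phi|^2+m_0^2|\Phi|^2)\,d\sigma_t\ \int_{\Sigma_t}(|n\Omega|^2+m_0^2|\Omega|^2)\,d\sigma_t . \]
Take the square root and integrate against $w(t)dt$. With $c_0^{-1}=m_0\int w\,dt$ we obtain
\begin{equation} |(\Phi;\Omega)|\le c_0\,\|\Phi\|\,\|\Omega\| . \label{dom}\end{equation}
No condition at spatial infinity has been used.

We call a nonnegative Hermitian form $E$ on $\sron$ {\em admissible} if it satisfies (\ref{dom}) for some $c_0$ and can be written as
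\[ E(\Phi,\Omega)=\int\Phi^*M\Omega\,dV . \]
Here $M$ is to be a second order differential operator whose coefficients are real and vanish for $|t|\ge t_1$. Its principal symbol $\sigma_M$ is to be nonnegative everywhere and positive definite at $t=0$. An integration by parts shows that (\ref{energy}) is admissible.

\subsection{The complex structure}

Let $E$ be admissible. It is positive definite by (\ref{dom}). Let $\hron$ be the completion of $\sron$ for $E$. There is a unique bounded self-adjoint operator $A$ on $\hron$ with
\[ (\Phi;\Omega)=E(\Phi,A\Omega). \]
Complex conjugation is antiunitary on $\hron$ and anticommutes with $A$.

For $\Omega\in\sron$ the function $M\Omega$ has compact support, so
\begin{equation} K=iGM \label{defK}\end{equation}
maps $\sron$ continuously into itself. By (\ref{green}),
\[ E(\Phi,\Omega)=(\Phi;K\Omega)=E(\Phi,AK\Omega), \]
that is, $AK\Omega=\Omega$. Hence $A$ has dense range and is injective, and {\em $A^{-1}$ is a self-adjoint extension of $K$}.

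Let $\Pi_\pm$ be the spectral projectors of $A$ on the positive and negative half-lines, and put $A_\pm=|A|\Pi_\pm$. We have $\Pi_++\Pi_-=1$, and conjugation exchanges $\Pi_+$ and $\Pi_-$. Define
\begin{equation} J=i(\Pi_+-\Pi_-),\quad \langle\Phi,\Omega\rangle=E(\Phi,|A|\Omega),\quad W(\psi^*,\psi')=E(G\psi,A_+G\psi'). \label{state}\end{equation}
The operator $J$ is real and $J^2=-1$. The distribution $W$ is a bisolution of positive type. By conjugation, $W(\psi',\psi^*)=E(G\psi,A_-G\psi')$, so
\[ W(\psi^*,\psi')-W(\psi',\psi^*)=(G\psi;G\psi')=i\int\psi^*G\psi'\,dV . \]
The sum of the same two terms is $\langle G\psi,G\psi'\rangle$.

Since $A$ is bounded, $\sron$ and $\hron$ have the same completion for $\langle\, ,\rangle$. On this completion the Gordon form is represented by $\Pi_+-\Pi_-$, which is unitary. This is the criterion for a quasifree state to be pure \cite{mv,kw}. We have shown

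\begin{prop}\label{pure}
For every admissible form, $W$ is the two-point function of a pure quasifree state.
\end{prop}

\section{The Hadamard Property}

The projector $\Pi_+$ is defined globally, and we have no control of the geometry at infinity. We shall study it only through the action of $K$ on localized waves.

In view of Section 6, we allow $M$ in (\ref{defK}) to be any differential operator of order $\nu+1$, with $\nu=\pm1$, which vanishes for $|t|\ge t_1$ and has $\sigma_M\ge0$.

\subsection{Half waves}

In this subsection $\Sigma$ is compact. We write $\|\cdot\|_s$ for the Sobolev norms and $\Psi^s$ for the classical pseudodifferential operators on $\Sigma$. Families of operators are smooth in $t$. The sign $\simeq$ means equality up to an operator whose kernel is smooth in all variables, times included.

We first recall the usual splitting into half waves \cite{junker,gw}. Write
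\[ \beta P=\partial_t^2+r\,\partial_t+Q(t), \]
where $r$ is a function and $Q$ has the principal symbol $\epsilon^2=\beta g_t^{ij}k_ik_j$, with $\epsilon>0$. The equation $b^2+i\dot b+irb\simeq Q$ can be solved order by order. It has solutions $b_\pm(t)\in\Psi^1$ with principal symbols $\pm\epsilon$. Define $U_\pm(t)$ by
\[ \dot U_\pm=-ib_\pm U_\pm,\qquad U_\pm(0)=1 . \]
These operators are bounded and invertible on every Sobolev space, and $PU_\pm\simeq0$. Let $T_\pm v\in\sron$ be the exact solution with the same data at $t=0$ as $U_\pm(t)v$. The energy estimates give $T_\pm\simeq U_\pm$.

We also need Egorov's theorem \cite[Chapter 7]{taylor}. If $B(t)\in\Psi^s$, then $U_-^{-1}BU_-$ is again a smooth family in $\Psi^s$. Its principal symbol is $\sigma_B\circ{\sf F}_t$, where ${\sf F}_t$ is the homogeneous Hamiltonian flow associated with $b_-$, and ${\sf F}_0$ is the identity.

\begin{lem}\label{inter}
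We have $KT_-\simeq T_-D$, where $D\in\Psi^\nu$ has the principal symbol
\begin{equation} d=-\int\frac{\beta\,\sigma_M(t,\bx;\epsilon,k)}{2\epsilon}\circ{\sf F}_t\ dt . \label{symb}\end{equation}
\end{lem}

\noindent Proof. Drop the index $-$. Replacing time derivatives by means of $\dot U=-ibU$ and applying Egorov's theorem, we get $\beta MU=UM_1$. Here $M_1(t)\in\Psi^{\nu+1}$ vanishes for $|t|\ge t_1$ and has the principal symbol $(\beta\sigma_M(t,\bx;\epsilon,k))\circ{\sf F}_t$.

For any family $X(t)$ of pseudodifferential operators,
\[ \beta P\,UX\simeq U(B_1\dot X+\ddot X),\qquad B_1=U^{-1}(r-2ib)U . \]
The operator $B_1\in\Psi^1$ is elliptic, with principal symbol $2i\epsilon\circ{\sf F}_t$. Let $B_1^{-1}$ be a parametrix, and choose an asymptotic sum
\[ \dot X\sim\sum_{j\ge0}(-B_1^{-1}\partial_t)^jB_1^{-1}M_1 . \]
The $j$th term has order $\nu-j$ and vanishes for $|t|\ge t_1$, so the sum can be taken to vanish there too. Fix $X$ by $X(t_1)=0$.

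Then $P\,UX\simeq MT$, and $UX=0$ for $t\ge t_1$. Therefore $G_{\rm adv}MT\simeq UX$. For $t\le-t_1$ the retarded solution vanishes and $X$ is constant, so $GMT\simeq TX(-t_1)$ in that region. Both sides take their values in $\sron$, so the relation holds everywhere. Thus $D=iX(-t_1)=-i\int\dot X\,dt$, which gives (\ref{symb}). \qed

\begin{lem}\label{test}
Let $\psi_{\tau k}$ be as in {\rm (H)}, and let $v_{\tau k}$ be the restriction of $G\psi_{\tau k}$ to $t=0$. Then $G\psi_{\tau k}-T_-v_{\tau k}=O(\tau^{-\infty})$ in $\sron$, and $\|v_{\tau k}\|_{-j}=O(\tau^{-j})$ for every integer $j\ge0$.
\end{lem}

\noindent Proof. Let $B(s)$ be $i$ times a parametrix of $b_+(s)-b_-(s)$. Up to a smoothing operator, the solution with data $(\Phi,\partial_t\Phi)=(0,u)$ at time $s$ is
\[ \bigl(T_+U_+(s)^{-1}-T_-U_-(s)^{-1}\bigr)B(s)u . \]
A smooth kernel applied to $\psi_{\tau k}$ gives $O(\tau^{-\infty})$. So Duhamel's formula yields
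\[ G\psi_{\tau k}=T_-v_--T_+v_++O(\tau^{-\infty}),\qquad v_\pm=\int e^{i\tau s}U_\pm(s)^{-1}u(s)\,ds , \]
with $u(s)=B(s)\bigl((\beta\chi)(s,\cdot)e^{ik\cdot\bx}\bigr)$. This function has compact support in $s$, and $\|\partial_s^ju\|_l=O(\tau^l)$ for $j,l\ge0$.

The derivative $\partial_s^j(U_-^{-1}u)$ is bounded in the norm $\|\cdot\|_{-j}$. Hence $j$ integrations by parts give $\|v_-\|_{-j}=O(\tau^{-j})$.

For $v_+$ we use
\[ \partial_s(e^{i\tau s}U_+^{-1})=ie^{i\tau s}U_+^{-1}(\tau+b_+). \]
By G\aa rding's inequality, for large $\tau$ the inverse $(\tau+b_+)^{-1}$ exists on the Sobolev space of order $l$ and has norm $O(\tau^{-1})$. By ellipticity it is uniformly bounded from order $l$ to order $l+1$. Its derivatives in $s$ are therefore $O(\tau^{-1})$ as well. Integrating by parts $j$ times, we find
\[ v_+=\int e^{i\tau s}U_+^{-1}\bigl[i\partial_s\circ(\tau+b_+)^{-1}\bigr]^ju\,ds,\qquad \|v_+\|_l=O(\tau^{l-j}). \]
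So $v_+=O(\tau^{-\infty})$ and $v_{\tau k}=v_-+O(\tau^{-\infty})$ in $C^\infty(\Sigma)$. \qed

\subsection{Spectral projectors}

Now $\Sigma$ is arbitrary. The next statement uses a contour integral of the resolvent, as in Seeley's calculus \cite{seeley}, but it needs no information on the self-adjoint operator outside $\iota\sron$.

\begin{prop}\label{key}
Let $\kron$ be a self-adjoint operator in a Hilbert space, and let $\Pi$ be its spectral projector on $[0,\infty)$. Let $\iota$ be a continuous linear map from $\sron$ to this space, with values in the domain of $\kron$, such that $\kron\iota=\iota K$. Suppose that $\sigma_M>0$ on the nonzero covectors at a point $(0,\bx_0)$. Then, for $\psi_{\tau k}$ as in {\rm (H)} at this point,
\[ \|\Pi\,\iota\,G\psi_{\tau k}\|=O(\tau^{-\infty}). \]
\end{prop}

\noindent Proof. Choose a closed coordinate ball ${\cal B}\subset\Sigma$ around $\bx_0$ such that $\sigma_M>0$ over $\{0\}\times{\cal B}$. In the first two steps $\Sigma$ is compact.

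\medskip\noindent{\sl First step: oscillating data.} By Lemma \ref{inter}, for every $j$,
\begin{equation} \|\kron\iota T_-v-\iota T_-Dv\|\le C_j\|v\|_{-j}\qquad\mbox{if }{\rm supp}\,v\subset{\cal B}. \label{approx}\end{equation}
Put $d_k(\bx)=d(\bx,k/|k|)$. For $\bx\in{\cal B}$ the integrand of (\ref{symb}) is nonnegative, and it is positive at $t=0$. So the values of all the $d_k$ on ${\cal B}$ lie in a compact interval $I\subset(-\infty,0)$.

For smooth $\phi$ supported in ${\cal B}$, set
\[ \Lambda_k(\phi)=\Pi\,\iota\,T_-(\phi\,e^{ik\cdot\bx}). \]
We claim that for every integer $l$ there are $C$ and $j$ such that
\begin{equation} \|\Lambda_k(\phi)\|\le C|k|^{-l}\|\phi\|_{C^j}\qquad\mbox{for all such $\phi$ and all $|k|\ge1$.} \label{claim}\end{equation}
By continuity of $\iota T_-$ this holds for some negative $l$. Assume that it holds for a given $l$. Below, $O(|k|^{-l-1})$ denotes a term bounded by $C|k|^{-l-1}\|\phi\|_{C^{j'}}$ for some $C$ and $j'$.

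The asymptotic expansion of a pseudodifferential operator acting on an oscillating function reads
\[ |k|^{-\nu}D(\phi e^{ik\cdot\bx})=(d_k\phi+|k|^{-1}D_k\phi)\,e^{ik\cdot\bx}+{\rm remainder}. \]
Here $D_k$ is a differential operator whose coefficients are bounded in $C^\infty$, uniformly in $k$. If enough terms are included in $D_k$, the remainder is $O(|k|^{-l-1})$ in any prescribed $C^s$ norm. Apply $\Pi\iota T_-$. We use (\ref{approx}), the bound $\|\phi e^{ik\cdot\bx}\|_{-j}\le C|k|^{-j}\|\phi\|_{C^j}$, and the induction hypothesis for $D_k\phi$. The result is
\begin{equation} |k|^{-\nu}\kron\,\Lambda_k(\phi)=\Lambda_k(d_k\phi)+O(|k|^{-l-1}). \label{mult}\end{equation}

Let $\Gamma$ be a circle around $I$ in the half-plane ${\rm Re}\,\kappa<0$. For $\kappa\in\Gamma$, apply (\ref{mult}) to $\phi_\kappa=\phi/(\kappa-d_k)$, whose $C^j$ norms are uniformly controlled by those of $\phi$. This gives
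\[ (\kappa-|k|^{-\nu}\kron)\,\Lambda_k(\phi_\kappa)=\Lambda_k(\phi)+O(|k|^{-l-1}). \]
All terms lie in the range of $\Pi$, where $\kron\ge0$. On that range the inverse of $\kappa-|k|^{-\nu}\kron$ is holomorphic for ${\rm Re}\,\kappa<0$ and has norm at most $|{\rm Re}\,\kappa|^{-1}$. Hence, uniformly on $\Gamma$,
\[ \Lambda_k(\phi_\kappa)=(\kappa-|k|^{-\nu}\kron)^{-1}\Lambda_k(\phi)+O(|k|^{-l-1}). \]
Integrate over $\Gamma$. The left side gives $2\pi i\,\Lambda_k(\phi)$, and the first term on the right gives zero. This proves (\ref{claim}) for $l+1$, and so for all $l$.

\medskip\noindent{\sl Second step: superposition.} Take $\phi=1$ on a smaller ball ${\cal B}'$ around $\bx_0$. If $v$ is supported in ${\cal B}'$, we write $v=\phi v$ and expand $v$ as a Fourier integral. From (\ref{claim}) we get, for every $j$,
\[ \|\Pi\iota T_-v\|\le C\int|\hat v(k)|\,\|\Lambda_k(\phi)\|\,dk\le C_j\|v\|_{-j} . \]
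When the support of $\chi$ is small, $v_{\tau k}$ is supported in ${\cal B}'$ by finite speed of propagation. Lemma \ref{test} now gives the assertion.

\medskip\noindent{\sl Third step: noncompact $\Sigma$.} Let ${\cal B}_1$ be a compact neighbourhood of ${\cal B}$. Let ${\cal C}$ be the set of points reached from $\{0\}\times{\cal B}_1$ by at most two successive causal curves, of either time orientation, inside the slab $|t|\le t_1$. By global hyperbolicity ${\cal C}$ is compact. So it lies in $[-t_1,t_1]\times\Sigma_*$ for some relatively compact open set $\Sigma_*\subset\Sigma$.

Embed a neighbourhood of the closure of $\Sigma_*$ in a compact manifold $\Sigma'$, by doubling a compact domain with smooth boundary. Extend $\beta$, $g_t$, $a$ and $M$ from ${\mathbb R}\times\Sigma_*$ to ${\mathbb R}\times\Sigma'$ with a partition of unity, keeping $\sigma_M\ge0$ and $M=0$ for $|t|\ge t_1$. Let $\sron'$, $G'$, $K'$, $T_-$ and $D$ refer to this new spacetime.

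Choose $\theta\in C_0^\infty(\Sigma_*)$ equal to $1$ on ${\cal C}\cap\{t=0\}$. For $\Phi'\in\sron'$ put $\iota'\Phi'=\iota\Phi$, where $\Phi\in\sron$ has the data of $\Phi'$ multiplied by $\theta$. The maps $\iota'$, $\kron\iota'$ and $\iota'K'$ are continuous on $\sron'$.

If the data are supported in ${\cal B}_1$, every function entering the computation of $K\Phi$ in the slab is supported in ${\cal C}$. By uniqueness in the Cauchy problem, $\kron\iota'=\iota'K'$ on such data. Since $b_-(0)$ is pseudolocal, the data of $T_-v$, for ${\rm supp}\,v\subset{\cal B}$, differ from data supported in ${\cal B}_1$ by a smoothing operator applied to $v$. So (\ref{approx}) holds with $\iota'$ in place of $\iota$.

The first two steps used only (\ref{approx}), continuity and Lemma \ref{test}. They therefore apply to $\iota'$. Finally, $\iota G\psi_{\tau k}=\iota'G'\psi_{\tau k}$ when the support of $\chi$ is small. \qed

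Return to an admissible form. Take $\kron=A^{-1}$, and let $\iota$ be the inclusion of $\sron$ in $\hron$. Then $\Pi=\Pi_+$ and
\[ W(\psi^*,\psi)\le c_0\,\|\Pi_+G\psi\|^2 . \]
So (H) holds at every point of $\Sigma_0$. Together with Proposition \ref{pure}, this proves

\begin{theo}\label{had}
In every globally hyperbolic spacetime, for every real potential $a$ and every admissible form, in particular for {\rm (\ref{energy})}, the state defined by {\rm (\ref{state})} is pure and Hadamard.
\end{theo}

\subsection{Minimal energy}

Let $\Sigma$ be compact and let $E$ be given by (\ref{energy}). Let $W'$ be the two-point function of any Hadamard state, quasifree or not. By Theorem \ref{had}, $\delta W=W'-W$ is a smooth symmetric bisolution. Point splitting gives the difference of the expectation values of $E$ in the two states:
\[ \delta E=\int\rho\,\bigl[(e^{\mu\nu}\partial_\mu\otimes\partial_\nu+e_0)\,\delta W\bigr]_{\rm diagonal}\,dV . \]

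Expand the Cauchy data of $\delta W$ on $\Sigma\times\Sigma$ in products of eigenfunctions of a Laplacian on $\Sigma$. The coefficients decrease rapidly. Hence $\delta W=\sum_j\Phi_j\otimes\Omega_j^*$ in $C^\infty$, with $\Phi_j,\Omega_j\in\sron$ and $\sum\|\Phi_j\|\,\|\Omega_j\|<\infty$. The operator $N=\sum_j\Phi_j\,E(\Omega_j,\cdot)$ is of trace class in $\hron$, and
\[ \delta E=\sum_jE(\Omega_j,\Phi_j)={\rm Tr}\,N . \]
From (\ref{green}) we find
\[ \delta W(\psi^*,\psi')=\sum_j(G\psi;\Phi_j)(\Omega_j;G\psi')=E(G\psi,ANA\,G\psi') . \]
The inequalities $W'(\psi^*,\psi)\ge0$ and $W'(\psi,\psi^*)\ge0$ therefore say that
\[ A_++ANA\ge0,\qquad A_-+ANA\ge0 . \]
Compress the first with $\Pi_-$ and the second with $\Pi_+$. Since $A$ commutes with $\Pi_\pm$ and has dense range, we obtain $\Pi_\pm N\Pi_\pm\ge0$. Hence ${\rm Tr}\,N\ge0$.

If the trace vanishes, so do both diagonal blocks of $N$. The nonnegative operator $A_++ANA$ then has a vanishing diagonal block on $\Pi_-\hron$, so its off-diagonal blocks vanish too. Thus $ANA=0$, and we have

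\begin{theo}\label{min}
If the Cauchy surfaces are compact, then $\delta E\ge0$ for every Hadamard state, with equality only if $W'=W$.
\end{theo}

For the massive minimally coupled field, the smeared energy density is known to be bounded from below \cite{qei}. Theorem \ref{min} shows that, for our weights $\rho$, the best lower bound is attained, and that exactly one quasifree Hadamard state attains it.

\section{Factorization for Type I}

We return to the setting of Section 2. In (\ref{energy}) we let $\rho$ depend on $x$ only, and we take $e_0=m_0^2+S^{-1}a_2$. Since $e^{ij}=S^{-1}\gamma^{ij}$, the derivatives along $V_2$ combine with $a_2$ into the operator $Y$. Parseval's identity gives
\begin{equation} E(\Phi,\Omega)=\int_ZE_{\lambda(z)}(f_z,h_z)\,dz , \label{edec}\end{equation}
where
\[ E_\lambda(f,h)=\int_{V_1}\rho\,S^{q/2}\bigl[e^{AB}\partial_Af^*\partial_Bh+(m_0^2+\lambda S^{-1})f^*h\bigr]\,dV_1 . \]
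The proof of (\ref{dom}) applies to $E_\lambda$ and $(f;h)_1$, with the same $c_0$ for all $\lambda\ge0$. Written in terms of $\widehat f=S^{q/4}f$, the form $E_\lambda$ is admissible on $V_1$. Section 3 thus provides $\hron_\lambda$, $A_\lambda$, $J_\lambda$ and a positive scalar product
\[ \langle f,h\rangle_\lambda=E_\lambda(f,|A_\lambda|h) \]
on $\sron_\lambda$. These objects involve $V_2$ only through the numbers $q$ and $\lambda$. For $p=1$ and minimal coupling, $A_\lambda$ is a $2\times2$ matrix, and we recover the mode problem of \cite{olb,tb}.

\medskip
To pass from the two forms to functions of $A$, we must show that the modes fill the whole direct integral of the spaces $\hron_{\lambda(z)}$.

Take a dense sequence of data $\delta_j\in C_0^\infty(L)^2$, and let $f^j_\lambda\in\sron_\lambda$ have the data $\delta_j$. These vectors are dense in $\hron_\lambda$, and their scalar products are continuous in $\lambda$. They define the measurable structure of $\int^\oplus\hron_{\lambda(z)}dz$. The family $A_{\lambda(z)}$ is measurable, because $(f^i_\lambda;f^j_\lambda)_1$ does not depend on $\lambda$.

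For $F\in C_0^\infty(V_2)$, the solution with data $\delta_j\otimes F$ has the modes $\widetilde F(z)f^j_{\lambda(z)}$. Such solutions span a dense subspace of $\sron$. By (\ref{edec}), the map $\Phi\mapsto(f_z)$ extends to an isometry of $\hron$ into the direct integral.

In the slab $|t|\le t_1$, the function $f^j_\lambda$ is supported in a compact set independent of $\lambda$. There the energy of a slice, including the term $\lambda S^{-1}|f|^2$, obeys a Gronwall inequality with a constant independent of $\lambda\ge0$. Hence
\[ E_\lambda(f^j_\lambda,f^j_\lambda)\le C_j(1+\lambda). \]
As $C_0^\infty(V_2)$ is a core for $(1+Y)^{1/2}$, the closed range of the isometry contains $u(z)f^j_{\lambda(z)}$ whenever $(1+\lambda)^{1/2}u\in L^2(Z)$. A vector orthogonal to all of these is orthogonal to every $f^j_{\lambda(z)}$ for almost all $z$, so it vanishes. The isometry is therefore onto.

Now (\ref{gordec}) says that $A=\int^\oplus A_{\lambda(z)}dz$. Bounded Borel functions of a decomposable self-adjoint operator are decomposed in the same way. We apply this to $|A|$ and $\Pi_\pm$, and we use Theorem \ref{had} on $V$ and on $V_1$. With Theorem \ref{min}, we arrive at

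\begin{theo}\label{main}
Let $V$ be of Type I, with $V_1$ globally hyperbolic and $V_2$ complete. Let the coupling be separable with $a_2$ bounded from below, for instance $a=m^2+\xi R$ with $\xi R_2$ bounded from below. Then
\[ \hron=\int_Z^\oplus\hron_{\lambda(z)}\,dz,\qquad J=\int_Z^\oplus J_{\lambda(z)}\,dz,\qquad\langle\Phi,\Omega\rangle=\int_Z\langle f_z,h_z\rangle_{\lambda(z)}\,dz . \]
The vacuum so defined is pure and Hadamard on $V$. For $p\ge2$ each reduced vacuum is pure and Hadamard on $V_1$.

If $V_2$ is compact, distinct modes are orthogonal for $\langle\, ,\rangle$, and product solutions of the mode $\lambda$ satisfy
\[ \langle fF,hH\rangle=\langle f,h\rangle_\lambda\,\langle F,H\rangle_2,\qquad J(fF)=(J_\lambda f)F . \]
If $L$ is compact too, this vacuum minimizes the expectation value of $E$ among all Hadamard states, whether or not they respect the modes.
\end{theo}

The theorem also tells us which other choices of reduced states are acceptable. Let $V_2$ be compact, with a real orthonormal basis $F_j$ satisfying $YF_j=\lambda_jF_j$. Let $W_\lambda$ be the reduced two-point function, regarded as a kernel for the measure $S^{q/2}dV_1$. Then $W=\sum_jW_{\lambda_j}\otimes F_j\otimes F_j$.

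\begin{prop}
Let $W'_j$ be two-point functions for the reduced equations with $\lambda=\lambda_j$. The series $\sum_jW'_j\otimes F_j\otimes F_j$ defines a Hadamard two-point function if and only if the differences $W'_j-W_{\lambda_j}$ are smooth and are $O(\lambda_j^{-\infty})$ in $C^\infty(V_1\times V_1)$.
\end{prop}

\noindent Proof. The series is Hadamard exactly when it differs from $W$ by a smooth function. The coefficients of a smooth function along $F_j\otimes F_j$ are smooth and decrease rapidly, as one sees by applying powers of $Y$. Conversely, rapidly decreasing coefficients give convergence in $C^\infty$, by Weyl's law and the polynomial bounds on the derivatives of $F_j$. \qed

\section{Extension to Type II and to further smearings}

\subsection{Type II}

Mode expansions for Type II were considered in \cite{bbgms}. In this case
\[ g'=S^{-1}g=(-\gamma)\oplus S^{-1}\alpha \]
is of Type I, with the factors exchanged and with warping function $1$. Put $s=S^{(p+q-2)/4}$. A direct computation gives
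\[ S\,s\,(\nabla^2+a)\,s^{-1}=\nabla'^{\,2}+Sa-s^{-1}\nabla'^{\,2}s . \]
If $a$ has the form (\ref{sep}), the new potential is $a_2(y)+a_1'(x)$, where $a_1'=Sa_1-s^{-1}\nabla'^{\,2}s$. It is separable for $g'$. The map $\Phi\mapsto s\Phi$ preserves the Gordon form and condition (H).

So Theorem \ref{main}, with the averaged energy of $g'$, gives a factorized pure Hadamard vacuum for Type II. The hypotheses are that $(V_2,-\gamma)$ is globally hyperbolic, that $(V_1,-S^{-1}\alpha)$ is complete, and that $a_1'$ is bounded from below. The last two are automatic for compact $V_1$.

\subsection{The states of Brum and Fredenhagen}

Let $V$ be any globally hyperbolic spacetime. Let $\eta\in C_0^\infty(V)$ be real and equal to $1$ on a causally convex open set ${\cal O}$. The operator $\kron=i\eta G\eta$ is bounded and self-adjoint on $L^2(V)$ \cite{fv,bf}. With $\Pi$ its spectral projector on $[0,\infty)$, the state of \cite{bf} on ${\cal O}$ has the two-point function
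\[ W_\eta(\psi^*,\psi')=\langle\psi,\Pi\kron\psi'\rangle_{L^2},\qquad\psi,\psi'\in C_0^\infty({\cal O}). \]

Take $M=\eta^2$, so that $\nu=-1$, and $\iota\Phi=\eta\Phi$. Then $\kron\iota\Phi=i\eta G\eta^2\Phi=\iota K\Phi$. For $\psi$ supported in ${\cal O}$ we have $\kron\psi=i\,\iota G\psi$, and hence
\[ W_\eta(\psi_{\tau k}^*,\psi_{\tau k})\le\|\chi\|_{L^2}\,\|\Pi\iota G\psi_{\tau k}\|_{L^2} . \]
Now $\sigma_M=1$ on ${\cal O}$, and any point of ${\cal O}$ can be brought to $t=0$ by a shift of $t$. By Proposition \ref{key}, (H) holds at every point of ${\cal O}$. Thus

\begin{theo}\label{bfth}
The state $W_\eta$ is Hadamard on ${\cal O}$, for every globally hyperbolic spacetime and every such cutoff $\eta$.
\end{theo}

The region ${\cal O}$ need not contain a Cauchy surface of $V$. Causal diamonds are covered as well as time slabs.

\section{Concluding remarks}

The factorization found in \cite{dv1} for the Gordon form extends to the scalar product and the complex structure of a pure Hadamard state. Every isometry of $V_2$ which preserves $a_2$ preserves both $E$ and the Gordon form, so it leaves this state invariant. In particular, every globally hyperbolic warped product with a round sphere as second factor, stationary or not, carries a rotation-invariant state of low energy. It is determined separately for each angular momentum.

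The state depends on the foliation and on the smearing. Some dependence of this kind is unavoidable, since there is no locally covariant choice of a single Hadamard state \cite{art}.

Two limitations remain. We have proved the minimum property only for compact Cauchy surfaces; otherwise the difference of two total energies may diverge. Also, $E$ is the physical energy only for the massive minimally coupled field. For other couplings it is an auxiliary positive form, and we make no claim about the minimum of their stress tensor.

\end{document}
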